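# Maximal Degeneracy Points and the Anticanonical Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hosono, Lian and Yau that the GKZ system of mirror symmetry has a maximal degeneracy point on every equivariant resolution of its Gröbner compactification. Any maximal cone containing the anticanonical class gives such a point. There each Taylor coefficient of a solution is tied to the constant term by a single equation of the system. The smoothness, projectivity and convexity hypotheses of the original theorem are not needed.

## 1. Introduction

This paper concerns the boundary behavior of period integrals of hypersurfaces in a torus. In mirror symmetry, rational curves are counted by expanding periods at a boundary point where only one period stays holomorphic [2]. For toric hypersurfaces the periods solve a Gel'fand–Kapranov–Zelevinsky (GKZ) system [1][3]. Hosono, Lian and Yau used this to prove that such points exist [5, Theorem 5.2].

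Their proof locates the points by means of the Kähler cone and the secondary fan. It uses primitive relations to present an indicial ring as a quotient of a Chow ring, and it deduces uniqueness by examining leading exponents. The same route is followed in [4] and [7]. For unimodular triangulations one can also construct all local solutions [11][10, §3.6]. Following an idea of [6], Lee and Zhang [8] use $D$-modules and relative homology to show that the solution space has rank one at the point $(1,0,\dots,0)$ of the coefficient space. At a toric boundary point one must also control negative powers of the coefficients.

We instead take any maximal cone of the resolution that contains the linear form $l\mapsto -l_0$. Every exponent $l$ of a power series at the corresponding point then has $l_0\le 0$, and the one operator $\Box_l$ determines the coefficient of $a^l$. No indicial equation, triangulation, cohomology ring or induction is involved. Beyond the definitions in the statement, we use only power series and duality of polyhedral cones. The proof is complete at the end of Section 4. Section 5 recovers the supplement in [5] on all fixed points over the Kähler cone.

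Several ingredients are known. The series for the torus period is Batyrev's [1], and [5] also uses it for existence. Comparing coefficients under $\Box_l$ is the computation behind the series of [3] and [10, §3.4]. The inequality $l_0\le0$ is proved for primitive relations in [5], and it underlies Stienstra's core of a triangulation [11, §5] and Nagamine's work on negative supports [9, §3]. The weights in Lemma 3.1 are of the familiar reverse lexicographic kind [12]. What we add is the choice of cone, which makes the inequality automatic and reduces uniqueness to one comparison of coefficients.

### 1.1. Conventions and notation

- $N$: the lattice $\mathbf Z^n$
- $\mu_0=0,\mu_1,\dots,\mu_p$: distinct points of $N$ spanning $N_{\mathbf R}$, with $p>n$
- $\mathcal A$: the set of vectors $\bar\mu_i=(1,\mu_i)$
- $e_0,\dots,e_p$: the standard basis of $\mathbf Z^{p+1}$
- $L$: the lattice $\{l\in\mathbf Z^{p+1}:\sum l_i\bar\mu_i=0\}$, of rank $r=p-n$
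- $L_+$: the set of $l\in L$ with $l_1,\dots,l_p\ge0$
- $l^+,l^-$: the positive and negative parts of $l=l^+-l^-$
- $[w]$: the element $l\mapsto w\cdot l$ of $L_{\mathbf R}^*$ defined by $w\in\mathbf R^{p+1}$
- $c$: the *anticanonical class* $[(0,1,\dots,1)]$, so that $\langle c,l\rangle=-l_0$

We use multi-index notation $a^u$, $u!$, $|u|=\sum u_i$ and $\partial^u=\prod(\partial/\partial a_i)^{u_i}$. Cones are closed, convex and polyhedral. A cone is *large* if it has full dimension, and *regular* if part of a lattice basis generates it. The dual of $\tau$ is $\tau^\vee$. Statements of [5] are numbered as in the arXiv version.

## 2. GKZ Systems and Period Integrals

The GKZ system with exponent $-\bar\mu_0$ consists of the equations

$$\Box_l\Pi:=\partial^{l^+}\Pi-\partial^{l^-}\Pi=0\qquad(l\in L)\tag{2.1}$$

together with the homogeneity equations $\sum_i\bar\mu_i\,a_i\,\partial\Pi/\partial a_i=-\bar\mu_0\Pi$.

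Let $f=\sum_i a_iX^{\mu_i}$. For an $n$-cycle $\alpha$ in $(\mathbf C^\times)^n\setminus\{f=0\}$, the *period integral* is

$$\Pi_\alpha(a)=\frac1{(2\pi\sqrt{-1})^n}\int_\alpha\frac1f\,\frac{dX_1}{X_1}\wedge\cdots\wedge\frac{dX_n}{X_n}.$$

The parameter torus is $\mathrm{Hom}(L,\mathbf C^\times)$, and $x^l$ denotes the value of a point $x$ on $l\in L$. There is a surjection $a\mapsto x$ from $(\mathbf C^\times)^{p+1}$ onto this torus, given by

$$x^l=(-1)^{l_0}a^l.$$

We call $a$ a *lift* of $x$. The homogeneity equations say that $a_0\Pi$ is locally a function of $x$.

**Proposition 2.1.** (see [1]) *Period integrals solve the GKZ system. If $|a_1|+\dots+|a_p|<|a_0|$, the cycle $\alpha_0=\{|X_1|=\dots=|X_n|=1\}$ avoids $\{f=0\}$, and $a_0\Pi_{\alpha_0}(a)$ equals the absolutely convergent series*

$$\varpi(x)=\sum_{l\in L_+}\frac{(-l_0)!}{l_1!\cdots l_p!}\,x^l.\tag{2.2}$$

Proof: The derivative

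$$\partial^u(1/f)=(-1)^{|u|}\,|u|!\;X^{\sum u_i\mu_i}f^{-|u|-1}$$

depends only on $\sum u_i\bar\mu_i$, which gives (2.1). The integral has degree $-1$ in $a$ and is unchanged by small rescalings of the $X_j$, which gives the homogeneity equations.

Under the stated inequality, the expansion

$$\frac{a_0}{f}=\sum_{l_1,\dots,l_p\ge0}\frac{(l_1+\dots+l_p)!}{l_1!\cdots l_p!}\prod_{i=1}^p\Big(-\frac{a_iX^{\mu_i}}{a_0}\Big)^{l_i}$$

converges absolutely and uniformly on $\alpha_0$. Integration keeps the terms with $\sum l_i\mu_i=0$. Setting $l_0=-l_1-\dots-l_p$ gives (2.2). $\Box$

### 2.1. maximal degeneracy points

A complete fan in $L^*_{\mathbf R}$ defines a toric compactification of the parameter torus.

**Definition 2.2.** ([5, Definition 3.5]) *A smooth boundary point is a maximal degeneracy point if, up to a scalar, exactly one nonzero normalized period $a_0\Pi_\alpha$ extends holomorphically across it.*

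Let $\tau$ be a regular large cone, and let $l^{(1)},\dots,l^{(r)}$ be the basis of $L$ that generates $\tau^\vee$. The chart of $\tau$ is $\mathbf C^r$, with coordinates $x_k=x^{l^{(k)}}$. Its origin $p_\tau$ is a smooth boundary point.

Suppose that $\Pi$ is a solution and that $a_0\Pi$ extends holomorphically to a polydisc centered at $p_\tau$. Its Taylor expansion gives

$$\Pi=\sum_{l\in L}\lambda_l\,a^{l-e_0},\qquad \lambda_l=0\ \text{ for }l\notin\tau^\vee.\tag{2.3}$$

This Laurent series converges locally uniformly on the preimage of the polydisc in $(\mathbf C^\times)^{p+1}$. The preimage is connected, since it is defined by linear inequalities in the $\log|a_i|$. So (2.1) holds on all of it, and therefore holds coefficient by coefficient.

## 3. The Gröbner Fan

The toric ideal $\mathcal I\subset\mathbf C[y_0,\dots,y_p]$ is generated by the binomials $y^{l^+}-y^{l^-}$ with $l\in L$. These are homogeneous and vanish at $(1,\dots,1)$. Hence the coefficients of any $g\in\mathcal I$ add up to zero in each degree.

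For $w\in\mathbf R^{p+1}$, give $y^u$ the weight $w\cdot u$. The leading form of a polynomial is the sum of its heaviest terms. The leading forms of the elements of $\mathcal I$ span an ideal $LT_w(\mathcal I)$.

The *Gröbner fan* $G$ is the complete fan in $L^*_{\mathbf R}$ obtained by grouping the classes $[w]$ according to $LT_w(\mathcal I)$; see [12]. It is written $G\Sigma$ in [5], but it depends only on $\mathcal A$. By definition, $LT_w(\mathcal I)$ is constant while $[w]$ stays in the interior of a large cone of $G$. An equivariant resolution $\mathbf P_{G'}\to\mathbf P_G$ is given by a complete regular fan $G'$ refining $G$.

**Lemma 3.1.** *If a large cone $\tau\in G'$ contains $c$, then $L_+\subset\tau^\vee$.*

Proof: Let $J$ be the common value of $LT_w(\mathcal I)$ for $[w]\in\mathrm{Int}\,\tau$. Since $c\in\tau$, we can compute $J$ with a weight $w$ close to $(0,1,\dots,1)$. Then $y_0^d$ is lighter than every other monomial of degree $d$. If it occurs in some $g\in\mathcal I$, so does another monomial of degree $d$, because the coefficients add up to zero. Thus $y_0^d$ occurs in no leading form, and $J$ contains no power of $y_0$.

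For $l\in L_+$, the binomial $y^{l^+}-y_0^{-l_0}$ lies in $\mathcal I$. If $l$ were negative at some point of $\mathrm{Int}\,\tau$, we would get $y_0^{-l_0}\in J$. Hence $l\in\tau^\vee$. $\Box$

## 4. Existence of Maximal Degeneracy Points

**Theorem 4.1.** *Every equivariant resolution $\mathbf P_{G'}\to\mathbf P_G$ has a maximal degeneracy point. More precisely, let $\tau\in G'$ be any large cone containing $c$. Then the normalized period $\varpi$ extends holomorphically across $p_\tau$, with value $1$ there. If $\Pi$ is any solution of the GKZ system such that $a_0\Pi$ extends holomorphically across $p_\tau$, then $a_0\Pi$ is a multiple of $\varpi$.*

**Remark 4.2.** Theorem 5.2 of [5] is the first assertion in the case where $\mu_1,\dots,\mu_p$ are the primitive ray generators of a complete regular fan with a large Kähler cone and with the property $(*)$ recalled in Section 5.1. A complete fan has more than $n$ rays, so that case is included.

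### 4.1. one equation for each coefficient

**Proposition 4.3.** *Let $\Pi=\sum_{l\in L}\lambda_la^{l-e_0}$ satisfy (2.1). If $\lambda_0=0$, then $\lambda_l=0$ for every $l$ with $l_0\le0$.*

Proof: Compare the coefficients of $a^{-l^--e_0}$ in $\partial^{l^+}\Pi=\partial^{l^-}\Pi$. Only one term of $\Pi$ can contribute to each side, so

$$\lambda_l\;\partial^{l^+}\big(a^{l^+}\,a^{-l^--e_0}\big)=\lambda_0\;\partial^{l^-}a_0^{-1}.\tag{4.1}$$

Since $l_0\le0$, the monomials $a^{l^+}$ and $a^{-l^--e_0}$ have no variable in common. The left side is therefore $\lambda_l\,(l^+)!\,a^{-l^--e_0}$. The right side is zero. $\Box$

### 4.2. the holomorphic period

**Proposition 4.4.** *Let $\tau$ be a regular large cone with $L_+\subset\tau^\vee$. Then $\varpi$ is holomorphic on a polydisc $U$ centered at $p_\tau$, and $\varpi(p_\tau)=1$. Every point $x$ of the torus in $U$ has a lift $a$ with $\varpi(x)=a_0\Pi_{\alpha_0}(a)$.*

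Proof: Since $L_+\subset\tau^\vee$, the sum (2.2) is a power series in $x_1,\dots,x_r$ with constant term $1$. The set $L_+$ generates the dual of the rational cone spanned by $[e_1],\dots,[e_p]$. By duality, every element of $\tau$ is thus of the form $[w]$ with $w_0=0$ and all $w_i\ge0$.

Define $U$ by $|x_k|<(2p)^{l^{(k)}_0}$ for all $k$, and let $x\in U$ lie in the torus. The linear form $l\mapsto l_0\log(2p)-\log|x^l|$ is positive on each $l^{(k)}$, so it belongs to $\tau$. Writing it as $[w]$ as above, we get

$$|x^l|=\prod_{i=1}^p\Big(\frac{e^{-w_i}}{2p}\Big)^{l_i}\qquad(l\in L).$$

Take any lift of $x$, keep the arguments of its coordinates, and replace their absolute values by $|a_0|=1$ and $|a_i|=e^{-w_i}/(2p)$. The result is again a lift of $x$, and it has $|a_1|+\dots+|a_p|\le\frac12$. By Proposition 2.1, the series converges absolutely at $x$ to $a_0\Pi_{\alpha_0}(a)$. A power series that converges absolutely at all such $x$ converges throughout $U$. $\Box$

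### 4.3. proof of Theorem 4.1

Since $G'$ is complete, some large cone $\tau\in G'$ contains $c$. Fix any such cone. By Lemma 3.1 and Proposition 4.4, $\varpi$ is a normalized period that extends across $p_\tau$ with value $1$.

Let $\Pi$ be a solution such that $a_0\Pi$ extends across $p_\tau$, and expand it as in (2.3). After subtracting $\lambda_0\,\varpi/a_0$, we may assume that $\lambda_0=0$. Every $l\in\tau^\vee$ has $-l_0=\langle c,l\rangle\ge0$, so Proposition 4.3 gives $\Pi=0$.

All periods are solutions, so $p_\tau$ is a maximal degeneracy point. $\Box$

## 5. The Kähler Cone

Hosono, Lian and Yau also show that every regular large cone inside the closed Kähler cone gives a maximal degeneracy point [5, Theorem 5.16 and Remark 5.18]. Such a cone need not contain $c$. One further comparison of coefficients covers this case.

Let $\mu_1,\dots,\mu_p$ be the primitive ray generators of a complete regular fan $\Sigma$. A function $h$ on $N_{\mathbf R}$ that is linear on each cone of $\Sigma$ defines the class $l\mapsto\sum l_ih(\mu_i)$ in $L_{\mathbf R}^*$. The closed Kähler cone $\bar K$ consists of the classes of the convex $h$. These functions satisfy

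$$h\Big(\sum k_i\mu_i\Big)\le\sum k_i\,h(\mu_i)\qquad(k_i\ge0).\tag{5.1}$$

The function $h_1$ with $h_1(\mu_i)=1$ for $i\ge1$ has class $c=c_1(\mathbf P_\Sigma)$.

**Theorem 5.1.** *Suppose that $h_1$ is convex. Then the conclusions of Theorem 4.1 hold at $p_\tau$ for every regular large cone $\tau\subset\bar K$.*

Proof: For $l\in L_+$ and convex $h$, (5.1) gives $\sum l_ih(\mu_i)\ge h(0)=0$. So $L_+\subset\tau^\vee$, and Proposition 4.4 applies. In view of Proposition 4.3, it remains to show that a solution (2.3) has $\lambda_l=0$ whenever $l_0>0$.

Fix such an $l$, and put $\nu=\sum l_i^+\mu_i=\sum l_i^-\mu_i$. Since $\Sigma$ is complete and regular, we can write $\nu=\sum_{i\ge1}u_i\mu_i$ with integers $u_i\ge0$ supported on the generators of one cone. Then $\sum_{i\ge1}u_ih(\mu_i)=h(\nu)$ for every $h$.

Set $u_0=|l^+|-h_1(\nu)$. Then $|u|=|l^+|$, so $u-l^+$ and $m:=u-l^-$ lie in $L$. Applying (5.1) to $h_1$ and $l^+$ gives $u_0\ge l_0\ge1$. In particular $m_0=u_0\ne0$.

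For convex $h$, (5.1) also gives

$$\sum m_ih(\mu_i)=h(\nu)-\sum l_i^-h(\mu_i)\le0.$$

So $m$ is nonzero and is nonpositive on the large cone $\tau$. Hence $m\notin\tau^\vee$ and $\lambda_m=0$.

The vectors $l^+-e_0$ and $u-e_0$ are nonnegative and differ by an element of $L$. Differentiating the corresponding equation (2.1) gives

$$\partial^{\,l^+-e_0}\,\Pi=\partial^{\,u-e_0}\,\Pi.$$

The coefficient of $a^{-l^-}$ is $(l^+-e_0)!\,\lambda_l$ on the left and a multiple of $\lambda_m$ on the right. Thus $\lambda_l=0$. $\Box$

### 5.1. property (∗)

In [5], property $(*)$ requires $\mu_1,\dots,\mu_p$ to lie on the boundary of their convex hull. It is identified there with the convexity of $h_1$ (Theorem 4.10 and Remark 5.3), and the proofs use it in that form. Read literally, it is a weaker condition.

For example, take the $\mathbf P^2$-bundle over $\mathbf P^1$ with ray generators

$$\mu_1=(1,0,0),\quad\mu_2=(0,1,0),\quad\mu_3=(-1,-1,0),\quad\mu_4=(0,0,1),\quad\mu_5=(2,1,-1).$$

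Its large cones are generated by two of $\mu_1,\mu_2,\mu_3$ and one of $\mu_4,\mu_5$. In coordinates $t_1,t_2,t_3$, each generator maximizes one of $t_1+t_3$, $t_2$, $-t_2$ on the convex hull, so $(*)$ holds. But $\mu_4+\mu_5=2\mu_1+\mu_2$, so $h_1(\mu_4+\mu_5)=3>2$ and $h_1$ is not convex.

Theorem 4.1 assumes neither condition. It therefore proves [5, Theorem 5.2] under both readings.

### 5.2. mirror symmetry

For the mirror of the quintic [2], the lattice $L$ is generated by $l=(-5,1,1,1,1,1)$, and $\tau$ is the half line through $c$. Equation (4.1) for the relation $kl$ reads

$$(k!)^5\lambda_{kl}=(-1)^k(5k)!\,\lambda_0.$$

This gives the series $\sum_k (5k)!\,x^k/(k!)^5$ directly.

Theorem 4.1 applies equally to the lattice points of any reflexive polytope, whether or not the polytope has a unimodular triangulation. Like Definition 2.2, it concerns holomorphic extension and makes no assertion about unipotent monodromy.
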